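\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\res}{\operatorname{Res}_{s=1}}

\title{A Short Proof of the Bias Toward $D_4$ Quartic Extensions of Quadratic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedrichsen and Keliher proved that over 100\% of quadratic fields $F$, quartic extensions with Galois group $D_4$ outnumber those with Galois group $S_4$ by a factor $\gg(\log|D_F|)^{\log 2-\epsilon}$. We deduce this from the known counting formulas using the inequality of arithmetic and geometric means and the mean value theorem. The proof needs no information about zeros of $L$-functions or primes in arithmetic progressions. It also gives a lower bound for every quadratic field with at least three ramified primes.
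\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Among quartic fields ordered by discriminant, two Galois groups occur with positive density. By theorems of Bhargava \cite{Bha} and of Cohen, Diaz y Diaz, and Olivier \cite{CDO}, these are $S_4$ and $D_4$, and $S_4$ is about five times as common. Friedrichsen and Keliher \cite{FK} found that the comparison is reversed when $\Q$ is replaced by a typical quadratic base field. This note gives a short proof of their theorem.

Let $F$ be a number field of discriminant $D_F$. Write $N_4^F(X;G)$ for the number of $F$-isomorphism classes of quartic extensions of $F$ whose relative discriminant has norm less than $X$ and whose normal closure over $F$ has group $G$. Put
$$R(F)=\lim_{X\to\infty}\frac{N_4^F(X;D_4)}{N_4^F(X;S_4)}.$$
Counting subfields of a fixed algebraic closure instead would only divide $R(F)$ by $2$. All implied constants in our results and proofs are absolute.

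\begin{theorem}[Friedrichsen, Keliher]\label{main}
Fix $\epsilon>0$. When quadratic fields $F$ are ordered by $|D_F|$, a set of density one satisfies
$$R(F)\gg(\log|D_F|)^{\log 2-\epsilon}.$$
\end{theorem}

We obtain this from a bound for individual fields. Let $\omega(m)$ count the distinct primes dividing $m$.

\begin{theorem}\label{every}
Let $F$ be a quadratic field with $\omega(D_F)\ge3$, and put $n=2^{\omega(D_F)}-2$. Then
$$R(F)\gg 2^{\omega(D_F)}(\log|D_F|)^{-36/n}.$$
In particular, if also $2^{\omega(D_F)}\ge\log\log|D_F|$, then $R(F)\gg2^{\omega(D_F)}$.
\end{theorem}

In the last range, which contains almost all $F$, this improves the bound $R(F)\gg 2^{\omega(D_F)}/(\log\log|D_F|)^2$ obtained under GRH in \cite[Corollary 2.3]{FK}.

Both theorems come down to one inequality for Dirichlet $L$-functions. A fundamental discriminant $D$ factors uniquely as a product $d_1\cdots d_t$ of $t=\omega(D)$ pairwise coprime prime discriminants. (The prime discriminants are $-4$, $\pm8$, and $(-1)^{(p-1)/2}p$ for odd primes $p$.) Let $V$ be the set of products of nonempty proper subsets of $\{d_1,\dots,d_t\}$. The elements of $V$ are fundamental discriminants, and $a\mapsto D/a$ permutes them without fixed points. Let $\chi_a=\left(\frac{a}{\cdot}\right)$ be the Kronecker symbol.

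\begin{theorem}\label{average}
Let $D$ be a fundamental discriminant with $\omega(D)\ge3$, and put $n=\#V=2^{\omega(D)}-2$. Then
$$\frac1n\sum_{a\in V}L(1,\chi_a)L(1,\chi_{D/a})\ge\frac13\,(5\log|D|)^{-36/n}.$$
\end{theorem}

The reduction of Theorem \ref{main} to this sum, and the final appeal to the normal order of $\omega$, are taken from \cite{FK}, and we give both steps in full. (For a function field analogue of \cite{FK}, see \cite{Kel}.) The difference lies in the treatment of the sum. Friedrichsen and Keliher show that most of its terms are not too small by bounding the second moment of $\log L(1,\chi)$. This takes the classical zero-free region, a separate discussion of exceptional characters, the Brun--Titchmarsh inequality, and the mean and variance of the number of small prime factors of $D$. Theorem \ref{average} replaces all of this. It concerns only the average, so it does not recover their result on typical individual values \cite[Theorem 1.4]{FK}.

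The tools we use are classical. A product of $L$-functions over a group of characters is at least $1$ for $s>1$, and combining this with the mean value theorem is the standard proof that $L(1,\chi)\neq0$ for complex $\chi$. See \cite[Chapters 1 and 4]{Dav}, and \cite{Lan} for an early quantitative form. The inequality of arithmetic and geometric means is often applied to such products to bound class numbers from above, as in \cite{LM}. Our contribution is to observe that these two devices together bound the required sum from below.

Section 2 recalls the counting formulas and explains the plan. Theorem \ref{average} is proved in Section 3, and Theorems \ref{main} and \ref{every} in Section 4. Section 5 gives two examples.

\section{Field Counting and Proof Strategy}

For a number field $K$, let $r_1(K)$ and $r_2(K)$ be the numbers of real and complex places. If $K\supseteq F$, let $D_{K/F}$ be the norm of the relative discriminant, so that $|D_K|=D_{K/F}|D_F|^{[K:F]}$.

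As in \cite{FK}, the existence and the value of the limit $R(F)$ come from two counting theorems. The first is the quartic case of \cite[Theorem 1(a)]{BSW}.

\begin{theorem}[Bhargava, Shankar, Wang]\label{S4}
For every number field $F$,
$$\lim_{X\to\infty}\frac{N_4^F(X;S_4)}{X}=\frac{\res\zeta_F(s)}{2}\left(\frac{10}{24}\right)^{r_1(F)}\left(\frac1{24}\right)^{r_2(F)}\prod_{\mathfrak p}\left(1+\frac1{N\mathfrak p^2}-\frac1{N\mathfrak p^3}-\frac1{N\mathfrak p^4}\right),$$
with $\mathfrak p$ ranging over the finite primes of $F$.
\end{theorem}

The second was proved over $\Q$ and stated in general in \cite{CDO}. Proofs over an arbitrary base are in \cite{Klu} and \cite[Theorem 1]{BFSV}, and we use the normalization of the latter.

\begin{theorem}[Cohen, Diaz y Diaz, Olivier; Kl\"uners]\label{D4}
For every number field $F$,
$$\lim_{X\to\infty}\frac{N_4^F(X;D_4)}{X}=\sum_{[K:F]=2}\frac{\res\zeta_K(s)}{2^{r_2(K)+1}D_{K/F}^2\,\zeta_K(2)}.$$
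\end{theorem}

Now let $F$ be quadratic. The Euler product in Theorem \ref{S4} is positive and at most $\zeta_F(2)\le\zeta(2)^2$. In Theorem \ref{D4} every term is positive, $r_2(K)\le2$, and $\zeta_K(2)\le\zeta(2)^4$. Keeping only the terms with $D_{K/F}=1$, we get
\begin{equation}\label{residues}
R(F)\gg\sum_{\substack{[K:F]=2\\ D_{K/F}=1}}\frac{\res\zeta_K(s)}{\res\zeta_F(s)}.
\end{equation}

For typical $F$, genus theory supplies about $(\log|D_F|)^{\log2}$ terms of this sum, each a product of two values $L(1,\chi)$. To bound these terms one at a time requires deep input. Littlewood's estimate \cite{Lit} $L(1,\chi)\gg1/\log\log q$, for $\chi$ of conductor $q$, is strong enough, but its proof needs a zero-free strip of fixed width. The estimate $L(1,\chi)\gg1/\log q$, which follows from the recent exclusion of Siegel zeros \cite{OAI,Gra}, loses more than the number of terms gains.

We therefore bound the terms all at once. Just to the right of $s=1$, their product is at least a fixed negative power of $\log|D_F|$, however many terms there are. In the geometric mean this loss is shared among all the terms and becomes negligible. The arithmetic mean is at least as large, and a crude derivative bound carries it back to $s=1$.

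\section{Average Behavior of $L(1,\chi)$}

Throughout this section $F$ is a quadratic field of discriminant $D=d_1\cdots d_t$, and $V$ is as in the introduction. We first record the standard fact from genus theory that connects \eqref{residues} with Theorem \ref{average} (compare \cite[Lemma 3.1]{FK}).

\begin{lemma}\label{genus}
For $a\in V$, the field $K_a=\Q(\sqrt a,\sqrt{D/a})$ is a quadratic extension of $F$ with $D_{K_a/F}=1$ and
$$\zeta_{K_a}(s)=\zeta_F(s)L(s,\chi_a)L(s,\chi_{D/a}).$$
For $b\in V$, we have $K_b=K_a$ exactly when $b\in\{a,D/a\}$.
\end{lemma}

\begin{proof}
The field $K_a$ is biquadratic, and its three quadratic subfields have discriminants $a$, $D/a$ and $D$. This gives the last assertion. The primitive characters attached to $K_a$ are $1,\chi_D,\chi_a,\chi_{D/a}$. As for any abelian field, $\zeta_{K_a}$ is the product of their $L$-functions and $|D_{K_a}|$ is the product of their conductors \cite[Theorems 4.3 and 3.11]{Was}. The factorization follows, and $|D_{K_a}|=D^2$ shows that $D_{K_a/F}=1$.
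\end{proof}

Inserting these fields into \eqref{residues} gives
\begin{equation}\label{reduction}
R(F)\gg\sum_{a\in V}L(1,\chi_a)L(1,\chi_{D/a}).
\end{equation}

\subsection{Two Classical Estimates}

\begin{lemma}\label{product}
For real $s>1$, each $L(s,\chi_a)$ is positive, and
$$\prod_{a\in V}L(s,\chi_a)\ge\zeta(s)^{-2}.$$
\end{lemma}

\begin{proof}
The Euler product gives $0<L(s,\chi)\le\zeta(s)$ for every real character $\chi$. Since the Kronecker symbol is multiplicative in its upper argument,
$$\log\Big(\zeta(s)L(s,\chi_D)\prod_{a\in V}L(s,\chi_a)\Big)=\sum_p\sum_{k\ge1}\frac1{kp^{ks}}\prod_{i=1}^t\big(1+\chi_{d_i}(p^k)\big)\ge0.$$
Exponentiate and use $L(s,\chi_D)\le\zeta(s)$.
\end{proof}

\begin{lemma}\label{derivative}
Let $q\ge3$ be an integer and let $\chi$ be a nonprincipal character of modulus at most $q$. For real $s\ge1$,
$$|L(s,\chi)|\le3\log q\qquad\text{and}\qquad|L'(s,\chi)|\le3(\log q)^2.$$
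\end{lemma}

\begin{proof}
For $j=0,1$ we have $(-1)^jL^{(j)}(s,\chi)=\sum_{m\ge1}\chi(m)f(m)$, where $f(x)=(\log x)^jx^{-s}$. The terms with $m\le q$ contribute at most $(\log q)^j(1+\log q)$ in absolute value. On $[3,\infty)$ the function $f$ decreases to $0$, and the sum of $\chi$ over any interval has absolute value at most $q$. By partial summation, the terms with $m>q$ therefore contribute at most $qf(q)\le(\log q)^j$. Finally, $2+\log q\le3\log q$.
\end{proof}

\subsection{The Arithmetic and Geometric Means}

\begin{proof}[Proof of Theorem \ref{average}]
Put $\ell=\log|D|$, $\eta=(5\ell)^{-9}$, and
$$M(s)=\frac1n\sum_{a\in V}L(s,\chi_a)L(s,\chi_{D/a}).$$
Since $\eta<1$, we have $\zeta(1+\eta)\le1+1/\eta\le2/\eta$. Since $n\ge6$, we have $4/n\le2/3$.

Recall that $a\mapsto D/a$ permutes $V$. The inequality of arithmetic and geometric means and Lemma \ref{product} give
$$M(1+\eta)\ge\Big(\prod_{a\in V}L(1+\eta,\chi_a)\Big)^{2/n}\ge\Big(\frac\eta2\Big)^{4/n}\ge\frac12\,\eta^{4/n}.$$
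By Lemma \ref{derivative} with $q=|D|$ and the product rule, $|M'(s)|\le18\ell^3$ for $s\ge1$. By the mean value theorem,
$$|M(1+\eta)-M(1)|\le18\ell^3\eta=\frac{18}{125}\,\eta^{2/3}\le\frac16\,\eta^{4/n}.$$
Hence $M(1)\ge\frac13\eta^{4/n}=\frac13(5\ell)^{-36/n}$.
\end{proof}

\section{Proof of Main Theorem}

Write $\ell=\log|D_F|$, and note that $\ell>1$.

\begin{proof}[Proof of Theorem \ref{every}]
By \eqref{reduction} and Theorem \ref{average}, $R(F)\gg n(5\ell)^{-36/n}$. The first claim follows because $5^{-36/n}\ge5^{-6}$ and $n\ge\frac12\cdot2^{\omega(D_F)}$. If $2^{\omega(D_F)}\ge\log\ell$, then $n\ge\frac12\log\ell$, so $\ell^{-36/n}\ge e^{-72}$. This is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\epsilon<\log2$. By the theorem of Hardy and Ramanujan \cite{HR}, only $o(Y)$ integers $3\le m\le Y$ have $\omega(m)<(1-\epsilon)\log\log m$. Each integer equals $|D_F|$ for at most two quadratic fields, and the number of quadratic fields with $|D_F|\le Y$ is asymptotic to $6Y/\pi^2$. So a set of quadratic fields of density one satisfies
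$$2^{\omega(D_F)}\ge\ell^{(1-\epsilon)\log2}\ge\ell^{\log2-\epsilon}.$$
For all but finitely many $F$, the right side exceeds both $8$ and $\log\ell$. Theorem \ref{every} then gives
\[
R(F)\gg2^{\omega(D_F)}\ge(\log|D_F|)^{\log2-\epsilon}.\qedhere
\]
\end{proof}

\section{Examples}

Theorem \ref{every} has no exceptional set, so it applies directly to explicit families. The family considered in \cite[Section 5]{FK} is $F=\Q(\sqrt{\pm d})$, where $d$ is the product of the primes up to $y$. Here $\omega(D_F)=\pi(y)$ and $\log\log|D_F|\sim\log y$, so $R(F)\gg2^{\pi(y)}$ for large $y$.

Far fewer ramified primes are enough to force a bias, and none of them has to be small. For large $z$, let $D$ be a product of $\lfloor2\log\log\log z\rfloor$ distinct primes $p\equiv1\pmod4$ in $[z,2z]$, and let $F=\Q(\sqrt D)$. Then $\log\log D\sim\log\log z$ and $2^{\omega(D)}\asymp(\log\log D)^{2\log2}$. Since $2\log2>1$, Theorem \ref{every} gives
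$$R(F)\gg(\log\log D)^{2\log2},$$
which tends to infinity with $z$.

\end{document}
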